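# Smooth Hopf duals of fractional branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all asymptotically conical Calabi–Yau threefolds on which a circle acts freely by holomorphic isometries. They are the $\mathbb C^*$ bundles over smoothed ADE surfaces whose Chern class is a regular weight. Each supports a non-singular fractional D3-brane solution for every choice of three-form charges. The Hopf T-duals in IIA and their M-theory lifts are non-singular and preserve four supercharges.

## 1. Introduction and discussion

T-duality along the fibre of a circle bundle has long been used to produce supergravity vacua of new topology [1]. Minasian and Tsimpis [2] applied it to fractional branes. They dualized the Klebanov–Tseytlin (KT) solution [3] along the Hopf fibre of $T^{1,1}$ and lifted the result to M-theory. There they found "phantom" branes, fluxes with no cycle to support them. Their backgrounds inherit the singularity of KT, and their circle does not preserve the Killing spinors. For the smooth Klebanov–Strassler (KS) solution [4] they found a Killing vector but did not complete the reduction.

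The topology change under T-duality was later understood in general [5]. The deformed conifold has been dualized along a circle with fixed points, which produces fivebrane sources [6], and KS has been dualized along $SU(2)$ [7]. Throats based on other cones have been studied through their gauge theories and toric geometry [8]. This leaves the question of which fractional brane geometries can be Hopf-reduced everywhere, and whether supersymmetry survives when they are.

We answer it for warped Calabi–Yau backgrounds. Let $X$ be an *asymptotically conical* (AC) Calabi–Yau threefold. This means that $X$ is complete, and that its metric, complex structure and holomorphic volume form $\Omega$ approach those of a Calabi–Yau cone $C$ with smooth link $\Sigma$, with all derivatives, at a rate $r^{-\delta}$. A *Hopf circle* on $X$ is a free $U(1)$ action by holomorphic isometries.

Let $S$ be a smoothing of an ADE singularity $\mathbb C^2/\Gamma$. Then $\Lambda=H^2(S,\mathbb Z)$ is the corresponding weight lattice. We write $X(S,\lambda)$ for the principal $\mathbb C^*$ bundle over $S$ with Chern class $\lambda\in\Lambda$. We call $\lambda$ *regular* if $\lambda\cdot\alpha\neq0$ for every root $\alpha$. There are two main results.

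**(A)** *An AC Calabi–Yau threefold with a Hopf circle is equivariantly biholomorphic to some $X(S,\lambda)$ with $\lambda$ regular, and the circle necessarily preserves $\Omega$. Conversely, for every $S$ and every regular $\lambda$, each class in $H^2(X(S,\lambda),\mathbb R)$ contains an AC Calabi–Yau metric for which rotation of the fibre is a Hopf circle.*

**(B)** *On each of these spaces, for every constant axio-dilaton and every non-zero pair $(m_1,m_2)\in\Lambda^2$ of NS and RR three-form charges, there is a smooth source-free IIB solution with warp factor $h\asymp r^{-4}\log r$. Its Hopf T-dual and its M-theory lift are smooth and preserve four supercharges. In M-theory the internal space is the $T^2$ bundle over $S\times\mathbb R$ with Chern classes $(m_1,m_2)$, and the four-form has class $\lambda$.*

KS is the first entry of the list, with $\Gamma=\mathbb Z_2$, $\lambda=1$ and $m_1=0$. Beyond rank one we obtain twisted IIA geometries with both sixbrane and fivebrane charge. Such a solution was sought in [2] on $T^{1,1}$, where we will see that it cannot exist without sources.

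Conlon and Hein [9] proved that AC Calabi–Yau manifolds are crepant resolutions of deformations of their cones. Their classification takes the cone as given, whereas in (A) the cones have to be found and shown to be Ricci-flat. The type $A$ cones turn out to be toric, and for them the existence of the metrics is covered by [9], using [10, 11]; see also [12]. To our knowledge the non-toric families of types $D$ and $E$, the completeness of the list, and the solutions (B) beyond the conifold and its quotients are new.

We borrow the description of a flop by a $\mathbb C^*$ action from Reid and Thaddeus [13]. The stability argument of section 3.2 is a cone analogue of Süß's criterion for torus actions with three multiple fibres [14]. Harmonic forms on AC spaces were used in related ways in [15].

The metrics come from existence theorems, and we have closed formulae only in rank one. The classification does not address cones with singular links, or backgrounds that are not conformally Calabi–Yau. All physical statements are made within supergravity.

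Section 2 describes the spaces $X(S,\lambda)$. Their metrics are constructed in section 3, and section 4 shows that there are no other examples. Section 5 treats the fluxes, the duals and the brane charges. In section 6 we return to KS. The published theorems that we rely on are stated in the appendix.

## 2. The geometry of $X(S,\lambda)$ spaces

Let $\Gamma\subset SU(2)$ be a non-trivial finite group, with root system of rank $\ell$ and Cartan subalgebra $\mathfrak h$. The invariants of $\Gamma$ have three generators $x,y,z$, which obey one relation. The semi-universal deformation, pulled back to $\mathfrak h$, is a family of surfaces

$$S_t=\{F(x,y,z;t)=0\},\qquad t\in\mathfrak h. \tag{2.1}$$

By a smoothing $S$ we mean a smooth member of this family. It retracts onto a tree of $\ell$ two-spheres. The group $H_2(S,\mathbb Z)$ is the root lattice, and the roots are the classes of self-intersection $-2$.

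Since $S$ is Stein, $X=X(S,\lambda)$ is determined as a holomorphic bundle by $\lambda$. Changing the sign of $\lambda$ only reverses the circle. If $N\to S$ is the circle bundle with Chern class $\lambda$, then

$$X\cong N\times\mathbb R,\qquad X/U(1)\cong S\times\mathbb R . \tag{2.2}$$

The Gysin sequence gives

$$H^2(X,\mathbb Z)=\Lambda/\mathbb Z\lambda,\qquad H^3(X,\mathbb Z)=\Lambda, \tag{2.3}$$

where the second isomorphism is integration over the fibre. Any compact cycle can be pushed off any other along the $\mathbb R$ factor. The intersection form on $H_3(X)$ therefore vanishes, or equivalently

$$\operatorname{Im}\big(H^3_c(X,\mathbb C)\to H^3(X,\mathbb C)\big)=0. \tag{2.4}$$

For $A_\ell$ the surface is $xy=\prod_{i=0}^{\ell}(z-t_i)$ with distinct $t_i$. A weight is a list of integers $(n_0,\dots,n_\ell)$ modulo a common shift, and it is regular when the $n_i$ are distinct. In this case

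$$X=\{a_ib_i=z-t_i,\ \ i=0,\dots,\ell\}\big/\big\{g\in(\mathbb C^*)^{\ell+1}:\ \textstyle\prod g_i=\prod g_i^{n_i}=1\big\}, \tag{2.5}$$

where $g$ acts by $(a_i,b_i)\mapsto(g_ia_i,g_i^{-1}b_i)$. For $\ell=1$ and $(n_0,n_1)=(0,1)$ this is the deformed conifold $a_0b_0-a_1b_1=t_1-t_0$.

## 3. The Calabi–Yau metrics

Fix $S=S_t$ and a regular $\lambda$. We first degenerate $X(S,\lambda)$ to a cone, then show that the cone is Calabi–Yau, and finally extend the metric to $X$.

### 3.1. The cone

Consider the threefold

$$Y=\{F(x,y,z;st)=0\}\subset\mathbb C^4,\qquad s\in\mathbb C. \tag{3.1}$$

It is singular only at the origin $o$, and we set $U=Y\setminus o$. It is graded, with $x,y,z$ carrying their degrees as polynomials on $\mathbb C^2$ and with $\deg s=2$. For types $D$ and $E$ let $T_0=\mathbb C^*$ be the grading torus. For type $A$ let $T_0=(\mathbb C^*)^2$ include also $(x,y)\mapsto(gx,g^{-1}y)$. In all cases the residue form $\varpi=dx\wedge dy/\partial_zF$ on the fibres of $s$ has the same $T_0$ weight as $s$.

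Since $\lambda$ is regular, $\lambda$ and $-\lambda$ each lie inside a Weyl chamber. By A.1 these chambers give two small resolutions $Y_\pm\to Y$, smooth over the $s$-line. Their central fibres $S_\pm$ are minimal resolutions of $\mathbb C^2/\Gamma$.

Let $L$ be a line bundle on $Y_+$ of class $\lambda$. The exceptional sets are curves, so $L|_U$ extends uniquely to $Y_-$, again with class $\lambda$. It has positive degree on the exceptional curves of $Y_+$ and negative degree on those of $Y_-$. Hence $L$ is ample on $Y_+$ and $L^{-1}$ is ample on $Y_-$. Define

$$R=\bigoplus_{n\in\mathbb Z}H^0(U,L^n)=\bigoplus_{n\ge0}H^0(Y_+,L^n)\oplus\bigoplus_{n<0}H^0(Y_-,L^n),\qquad Z=\operatorname{Spec}R. \tag{3.2}$$

The equality is Hartogs' theorem, and ampleness makes $R$ finitely generated. We call $n$ the *charge*, and the associated group the *fibre* $\mathbb C^*$. After linearizing $L$ under $T_0$, the torus $T=T_0\times\mathbb C^*$ acts on $Z$.

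Over $U$ the map $Z\to Y$ is the principal bundle of $L$. Thus $\{s=1\}\subset Z$ is $X(S,\lambda)$, and the fibre $\mathbb C^*$ has a single fixed point $0\in Z$, lying over $o$.

Let $Z_+$ (respectively $Z_-$) be the open set where some function of positive (respectively negative) charge is non-zero. Then $Z\setminus0=Z_+\cup Z_-$. If $f$ has positive charge, the set $\{f\ne0\}\subset Y_+$ is affine by ampleness, and $R[1/f]$ is the sum of the sections of all $L^n$ over it. These sets cover $Y_+$. It follows that $Z_+\to Y_+$ is a principal $\mathbb C^*$ bundle, and likewise $Z_-\to Y_-$. So $Z\setminus0$ is smooth, $s$ is a submersion on it, and the fibre $\mathbb C^*$ acts freely on it.

Our cone is $C=\{s=0\}\subset Z$, with coordinate ring $A=R/sR$. The canonical bundles of $Y_\pm$ are trivial, so relative Kawamata–Viehweg vanishing gives $H^1(Y_\pm,L^{\pm n})=0$ for $n\ge0$. The exact sequence for multiplication by $s$ then yields

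$$A=\bigoplus_{n\ge0}H^0(S_+,L^n)\oplus\bigoplus_{n<0}H^0(S_-,L^n),\qquad A_0=\mathbb C[u_1,u_2]^\Gamma. \tag{3.3}$$

The space $C\setminus0$ is smooth and irreducible, being the union of two overlapping bundles over $S_\pm$. A regular function on it of charge $n\ge0$ restricts to a section of $L^n$ on $S_+$, and similarly for $n<0$. By (3.3), $A$ is therefore the full ring of regular functions on $C\setminus 0$. Hence $C$ is normal.

If $w$ is a local linear coordinate on the $\mathbb C^*$ fibre, then

$$\Omega=\varpi\wedge\frac{dw}{w} \tag{3.4}$$

is a nowhere vanishing volume form on every fibre of $s:Z\setminus0\to\mathbb C$. It has charge zero, and the same $T$ weight as $s$.

It remains to find a positive grading. Let $f,g\in A$ be homogeneous generators of charges $n>0$ and $-m<0$. Then $f^mg^n$ is a non-zero element of $A_0$ vanishing at the origin, so $m\deg f+n\deg g>0$. Equivalently, $-\deg f/n<\deg g/m$ for each of the finitely many such pairs. Consequently

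$$\xi_c=\tfrac32\deg+\,c\cdot\text{charge} \tag{3.5}$$

is positive on all generators precisely when $c$ lies in a non-empty bounded open interval $I$. Each $\xi_c$ gives $\Omega$ weight 3. Thus $(C,\xi_c)$ is a normalized Fano cone in the sense of A.2.

### 3.2. The Sasaki–Einstein link

For type $A$ the three-dimensional torus $T$ has a dense orbit in $C$, and the toric case of A.2 provides an invariant Calabi–Yau cone metric. We therefore take $\Gamma$ non-cyclic, and verify $T$-equivariant K-stability.

*The Reeb vector.* The volume

$$\operatorname{vol}(\xi)=\lim_{\epsilon\to0}\epsilon^3\sum_{\nu}e^{-\epsilon\,\nu(\xi)}\dim A_\nu, \tag{3.6}$$

where $\nu$ runs over the $T$ weights, is a smooth function of $c\in I$. At either end of $I$ the weight of some generator $f$ of non-zero charge tends to zero. The functions $x,y,f$ are algebraically independent, so counting only their monomials gives

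$$\operatorname{vol}\ge\big(\operatorname{wt}x\cdot\operatorname{wt}y\cdot\operatorname{wt}f\big)^{-1}.$$

The volume thus diverges at both ends of $I$. Following [16], we take $\xi$ to be a minimizer.

*Degenerations.* A $T$-equivariant special degeneration of $C$ gives a $T$-invariant $\mathbb Z$-filtration of $A$ whose graded ring $\operatorname{gr}A$ is a finitely generated normal domain. Because it is a domain, the filtration comes from a valuation $v$. The field $\mathcal K$ of $T$-invariant rational functions on $C$ is the function field of the curve $\mathbb P^1/\Gamma$. We claim that $v$ is trivial on $\mathcal K$.

Suppose it is not. The ring $\operatorname{gr}A_0$ is the charge-zero part of $\operatorname{gr}A$, so it is also a finitely generated normal domain. It is bigraded by $(\deg,v)$, and the bidegrees generate a lattice of rank two.

The residue field of $v$ on $\mathcal K$ is $\mathbb C$. Two elements of the same bidegree have a ratio in $\mathcal K$ of valuation zero, so they are proportional in $\operatorname{gr}A_0$. Each bidegree therefore occurs at most once. By normality, those that occur are all the lattice points of a two-dimensional rational cone.

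The Hilbert series $P(q)$ of $A_0$ is thus the sum of $q^{\deg}$ over these lattice points. By Stanley's reciprocity theorem [17], $P(1/q)$ is the same sum over the interior lattice points. On the other hand, Molien's formula gives

$$P(q)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\frac1{1-q\operatorname{tr}\gamma+q^2},\qquad\text{so}\qquad P(1/q)=q^2P(q)=q^2+\cdots. \tag{3.7}$$

There is therefore a lattice point of degree two, and $\Gamma$ has a quadratic invariant. The quadratic polynomials form the complexified adjoint representation of $SU(2)$, so $\Gamma$ fixes a non-zero vector in $\mathbb R^3$ and is cyclic. This contradiction proves the claim.

It follows that $v$ is constant on each weight space $A_\nu\setminus0$, with a value additive in $\nu$. Hence $\operatorname{gr}A\cong A$ equivariantly, and the degeneration is generated by an element of $\operatorname{Lie}T$. Its Futaki invariant is proportional to $d\operatorname{vol}/dc$, which vanishes at $\xi$.

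So $(C,\xi)$ is equivariantly K-stable. By A.2 it carries a Calabi–Yau cone metric $\omega_0$ invariant under the fibre circle. This metric is not toric. If it were, the circle would lie in a three-torus of holomorphic isometries, and $C/\!/\mathbb C^*=\mathbb C^2/\Gamma$ would be toric.

### 3.3. The smoothing

We return to general $\Gamma$. The Reeb vector $\xi\in\operatorname{Lie}T$ acts on $Z$, and by (3.4) it gives $s$ weight 3. Every $T$ eigenfunction in $R$ is a power of $s$ times one that is non-zero on $C$, so $\xi$ is positive on all non-constant ones. The corresponding dilations $\delta_a$, $a>0$, therefore act freely and properly on $Z\setminus0$, with compact quotient.

Choose a metric on $Z\setminus0$ invariant under the dilations and the fibre circle. Let $\Phi_u$ be the flow of the horizontal lift of $\partial/\partial(\operatorname{Re}s)$. It commutes with the circle and satisfies

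$$\Phi_1\circ\delta_a=\delta_a\circ\Phi_{a^{-3}}. \tag{3.8}$$

For small $u$ the flow exists near the annulus $\{1\le r\le2\}\subset C$ and depends smoothly on $u$. By (3.8), and the same relation for the reversed flow, $\Phi=\Phi_1$ is an equivariant diffeomorphism from the end of $C$ to the end of $X$. On the annulus,

$$a^{-3}\delta_a^*\Phi^*\Omega=\Phi_{a^{-3}}^*\Omega=\Omega|_C+O(a^{-3})$$

in every $C^k$ norm. Hence

$$\Phi^*\Omega-\Omega|_C=O(r^{-3})\quad\text{with all derivatives.} \tag{3.9}$$

By (2.3) and A.1, $H^2(X,\mathbb R)$ is spanned by Chern classes of line bundles pulled back from $U$. These extend to $Z\setminus0$, since the fibre over $o$ has codimension at least two. Give them dilation-invariant Hermitian metrics. Their curvatures restrict to closed $(1,1)$-forms on $X$ that are $O(r^{-2})$ with all derivatives. As $X$ is affine, any real combination of these becomes Kähler after adding $i\partial\bar\partial$ of a suitable exhaustion function.

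The hypotheses of A.3 now hold, so each class contains a unique Calabi–Yau metric asymptotic to $\omega_0$ through $\Phi$. The circle preserves the class, $\omega_0$ and $\Phi$. By uniqueness it preserves the metric. This proves the second half of (A).

## 4. The classification of Hopf circles

Now let $X$ be any AC Calabi–Yau threefold with a Hopf circle, generated by $k$. We will reconstruct the flop of section 3.1 from it.

### 4.1. Degeneration to the cone

By A.4, $X$ is a crepant resolution of a normal affine variety with isolated singularities, and $\pi_1(X)$ is finite. In particular $k$ has a moment map. The exceptional set is a compact analytic set preserved by the circle, and hence by the flow of $Jk$. Up to sign this is the gradient flow of the moment map. At a maximum of the moment map on the exceptional set we would have $k=0$. So that set is empty, and $X$ is affine.

The circle preserves the filtration of the coordinate ring by growth rate, whose steps are finite-dimensional. It therefore extends to an algebraic $\mathbb C^*$ action. This action is free, because every non-trivial algebraic subgroup of $\mathbb C^*$ meets $U(1)$ non-trivially. By Luna's slice theorem, $X$ is a principal $\mathbb C^*$ bundle over a smooth affine surface $S$. Let $\lambda$ be its Chern class.

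By A.4 the graded ring of the filtration is the coordinate ring of $C$. Choose generators of it with definite growth rate and charge, and lift them to functions of the same charge on $X$. These embed $X$ in an affine space, and the ideal of $C$ is the initial ideal of that of $X$ for the growth rates. The weights with a given initial ideal form a rational polyhedral cone, so we may replace the growth rates by positive integers.

Homogenizing with a variable $s$ of weight one and charge zero gives a flat, positively graded family

$$s:Z=\operatorname{Spec}R\to\mathbb C,\qquad s^{-1}(0)=C,\qquad s^{-1}(s_0)\cong X\quad(s_0\neq0). \tag{4.1}$$

The fibres are normal, so $Z$ is normal. Away from the vertex $0\in C$, the space $Z$ is smooth and $s$ is a submersion.

The fibre $\mathbb C^*$ acts freely on all of $Z\setminus0$. Indeed, suppose that a non-trivial finite subgroup fixes $p\in C\setminus0$. We can linearize its action near $p$ with the invariant function $s$ as one coordinate. Its fixed set then meets the nearby fibres, which contradicts freeness on $X$.

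### 4.2. The two resolutions

Let $Y=\operatorname{Spec}R_0$ be the quotient, a normal threefold. Let $o$ be the image of the vertex and $U=Y\setminus o$. There are no fixed points over $U$, so there $Z\to Y$ is the principal bundle of a line bundle $L$. The central fibre $S_0=C/\!/\mathbb C^*$ is a normal surface. The fibre of $Z$ over $o$ is a proper subvariety of $C$, so it has codimension at least two in $Z$, and $R=\bigoplus_nH^0(U,L^n)$.

The threefold $Y$ must be singular at $o$. Otherwise $L$ would extend over $o$, and $Z$ would be a principal bundle over all of $Y$, although its vertex is fixed.

Define $Z_\pm$ as in section 3.1, and set

$$Y_\pm=Z_\pm/\mathbb C^*=\operatorname{Proj}\bigoplus_{n\ge0}R_{\pm n}. \tag{4.2}$$

These are projective over $Y$ and isomorphic to it over $U$, with $L$ ample on $Y_+$ and $L^{-1}$ ample on $Y_-$ [13]. Since the action is free, they are smooth over the $s$-line. Their central fibres $S_\pm$ are smooth irreducible surfaces, birational to $S_0$. As $Y$ is singular, neither map $Y_\pm\to Y$ is an isomorphism. By Zariski's main theorem, *both* $S_+$ and $S_-$ contain exceptional curves.

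None of these is a $(-1)$-curve. Such a curve would have normal bundle $\mathcal O(-1)\oplus\mathcal O$ in $Y_\pm$, so by Kodaira's theorem it would move in a one-parameter family. But $Y_\pm$ contains only finitely many compact curves. Since exceptional curves have negative self-intersection, adjunction now gives

$$K_{S_\pm}\cdot E\ge0\quad\text{for every exceptional curve }E. \tag{4.3}$$

The canonical module of $C$ has a generator, which is unique up to a constant because a positively graded domain has only constant units. The generator therefore has definite charge. Contracting it with the vector field of the fibre $\mathbb C^*$ shows that $K_{S_\pm}\cong L^p$, with the same integer $p$ on both sides.

Now $L\cdot E>0$ on $S_+$ and $L\cdot E<0$ on $S_-$, so (4.3) forces $p=0$. All exceptional curves are then $(-2)$-curves, and $S_0$ is an ADE singularity.

By A.1, $S$ is a smooth member of (2.1), and $Y_+$ identifies $H_2(S)$ with the lattice spanned by the exceptional curves of $S_+$. Up to sign, each root is a non-zero effective combination of these curves, and $L$ is positive on each of them. Hence $\lambda$ is regular.

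Finally, the Calabi–Yau form of $X$ is parallel, so it has some definite charge $p'$. Dividing it by the invariant form (3.4) gives a nowhere vanishing function of charge $p'$. This trivializes $L^{p'}$ on $S$, so $p'\lambda=0$ in the torsion-free group $\Lambda$. Thus $p'=0$, which completes the proof of (A).

## 5. The fractional brane solutions

Let $X$ be as in (A), and set $\alpha'=1$. Fix the string coupling $g_s$ and a constant axion $\chi$. We look for closed three-forms with

$$[H_3]=4\pi^2m_1,\qquad[F_3]=4\pi^2m_2,\qquad G=F_3-\Big(\chi+\frac i{g_s}\Big)H_3, \tag{5.1}$$

where we use (2.3) and assume $(m_1,m_2)\ne(0,0)$. By A.6 we have a supersymmetric IIB solution once $G$ is primitive of type $(2,1)$ and

$$ds^2_{10}=h^{-1/2}dx^\mu dx_\mu+h^{1/2}ds_X^2,\qquad F_5=(1+*_{10})\mathcal F_5,\qquad\mathcal F_5=g_s^{-1}*dh,$$
$$-\Delta h=\tfrac12g_s^2|G|^2,\qquad h>0. \tag{5.2}$$

Here $*$, $\Delta$ and $|G|^2=\frac1{3!}G_{mnp}\bar G^{mnp}$ refer to the Calabi–Yau metric.

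### 5.1. The IIB solution

By (2.4) and A.5, $X$ has no non-zero three-form that is closed, co-closed and square-integrable. We use this twice.

*Existence of the flux.* Let $\sigma$ be the harmonic three-form on $\Sigma$ representing the restriction of the required class $[G]$. By (2.4) restriction to $\Sigma$ is injective, so $\sigma\ne0$. On the cone, the form

$$\sigma-i*_C\sigma=\sigma+i\,d(\log r\;{*_\Sigma\sigma}) \tag{5.3}$$

is closed and imaginary self-dual, and it differs from $\sigma$ by an exact form. We can thus choose a closed representative $G_0$ of the class that equals (5.3) on the end of $X$. Its imaginary anti-self-dual part $G_0^-=\frac12(G_0+i*G_0)$ is $O(r^{-3-\delta})$, and so lies in $L^2$.

Let $e$ be the orthogonal projection of $2G_0^-$ onto the $L^2$ closure of $\{d\beta:\beta\text{ compactly supported}\}$. Set

$$G=G_0-e=(G_0-2G_0^-)+(2G_0^--e). \tag{5.4}$$

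The first expression shows that $G$ is weakly closed. In the second, $G_0-2G_0^-=-i*G_0$ is co-closed, and $2G_0^--e$ is weakly co-closed by the definition of $e$. By elliptic regularity $G$ is smooth and harmonic. The form $e$ pairs to zero with every compactly supported closed form, so it is exact, and $G$ has the required periods.

The form $\frac12(G+i*G)$ is closed, co-closed and in $L^2$, so it vanishes. Thus $*G=iG$. Since $e\in L^2$,

$$\int_{r\le r_1}|G|^2=2\|\sigma\|^2_{L^2(\Sigma)}\log r_1+O\big(\sqrt{\log r_1}\big). \tag{5.5}$$

The $L^2$ norms of $G$ on the annuli $r_1\le r\le2r_1$ are also uniformly bounded. Interior elliptic estimates on the rescaled annuli then give $|G|=O(r^{-3})$.

*The type.* An imaginary self-dual form is the sum of a primitive $(2,1)$-form, a term $u\bar\Omega$, and a term $\omega\wedge\gamma$ with $\gamma$ a one-form. The Laplacian respects this decomposition, so $u$ and $\gamma$ are harmonic. Since $X$ is Ricci-flat, $|u|^2$ and $|\gamma|^2$ are subharmonic. They decay, so they vanish.

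*Uniqueness and invariance.* Let $G'$ be exact, imaginary self-dual and $O(r^{-3})$. Then

$$\int_{r\le r_1}|G'|^2=-i\int_{r=r_1}\beta\wedge\bar G', \tag{5.6}$$

where $\beta$ may be any primitive of $G'$ on the level surface, because $\bar G'$ is exact there. In the fixed metric of $\Sigma$ the restriction of $G'$ is bounded uniformly in $r_1$, so $\beta$ can be chosen bounded in $L^2(\Sigma)$. Hence $G'\in L^2$, and $G'=0$.

The periods therefore determine $G$. The circle preserves both the periods and the decay rate, so it preserves $G$.

*The warp factor.* Let $\mathcal G$ be the Green's function of $X$, and put

$$h(p)=\tfrac12g_s^2\int_X\mathcal G(p,p')\,|G|^2(p')\,d\mathrm{vol}(p'). \tag{5.7}$$

By A.5, $\mathcal G\asymp\operatorname{dist}^{-4}$. The bound $|G|^2=O(r^{-6})$ shows that the integral converges and is $O(r^{-4}\log r)$. Keeping only the region $r(p')\le r(p)$ and using (5.5) gives the matching lower bound. So $h$ is smooth, positive and invariant under the circle, with $h\asymp r^{-4}\log r$.

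### 5.2. The IIA version

Normalize $k$ to have period $2\pi$. The function $V=|k|^2$ never vanishes, and we can write globally

$$ds_X^2=ds_5^2+V\eta_0^2,\qquad f_0=d\eta_0,$$
$$H_3=H'+f_1\wedge\eta_0,\qquad F_3=F'+f_2\wedge\eta_0,\qquad\mathcal F_5=N_4\wedge\eta_0. \tag{5.8}$$

Here $\eta_0=k^\flat/V$, and the other fields on the right-hand sides are smooth tensors on $S\times\mathbb R$. There is no purely horizontal term in $\mathcal F_5$, because $dh$ is horizontal. The Bianchi identities, including $d\mathcal F_5=H_3\wedge F_3$, become

$$df_i=0,\qquad dH'=-f_1\wedge f_0,\qquad dF'=-f_2\wedge f_0,\qquad dN_4=H'\wedge f_2-F'\wedge f_1. \tag{5.9}$$

By (2.3) and (5.1), the classes of $f_0,f_1,f_2$ are $2\pi\lambda$, $2\pi m_1$ and $2\pi m_2$. There are therefore circle bundles over $S\times\mathbb R$ with connection forms $\eta_1,\eta_2$ such that $d\eta_i=f_i$.

Let $\rho^2=h^{1/2}V$. The T-dual lives on the first of these bundles, and in the string frame it reads

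$$ds^2_{10}=h^{-1/2}dx^\mu dx_\mu+h^{1/2}ds_5^2+\rho^{-2}\eta_1^2,\qquad e^{\phi}=g_s/\rho,$$
$$H=H'+f_0\wedge\eta_1,\qquad F_2=f_2-\chi f_1,\qquad F_4=N_4-(F'-\chi H')\wedge\eta_1. \tag{5.10}$$

All fields are smooth, since $h$ and $\rho$ are smooth and positive.

The four IIB Killing spinors are built from $h^{-1/8}$ and the parallel spinor of $X$. The circle preserves the complex structure, so it can only rotate this spinor by a phase. The square of the spinor is $\Omega$, which is invariant by (A), so the phase is trivial. The Killing spinors thus descend to nine dimensions, and by A.6 all four survive in (5.10). Supersymmetry is therefore a consequence of the freeness of the action.

### 5.3. The M-theory lift

Adding the second circle gives

$$g_s^{2/3}ds_{11}^2=\rho^{2/3}\big(h^{-1/2}dx^\mu dx_\mu+h^{1/2}ds_5^2\big)+\rho^{-4/3}\big(\eta_1^2+g_s^2(\eta_2-\chi\eta_1)^2\big),$$
$$G_4=N_4+H'\wedge\eta_2-F'\wedge\eta_1+f_0\wedge\eta_1\wedge\eta_2. \tag{5.11}$$

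As a check on the relative signs, (5.9) gives $dG_4=0$. The overall sign is tied to the choice of orientation. The solution is smooth, and the Killing spinors lift with it.

The internal space $M_7$ is the $T^2$ bundle over $S\times\mathbb R$ with Chern classes $(m_1,m_2)$. Since $S$ has cohomology only in degrees zero and two, integration over $T^2$ identifies $H^4(M_7,\mathbb Z)$ with $\Lambda$. Only the last term of $G_4$ contributes, and

$$[G_4]=(2\pi)^3\lambda. \tag{5.12}$$

This completes the proof of (B).

For the metrics of section 3 we also have $V\asymp r^2$, because $\Phi$ is equivariant and the circle acts freely on $\Sigma$. The internal metrics in (5.10) and (5.11) are then bounded below at large $r$ by a multiple of $dr^2/r^2$, so they are complete.

### 5.4. Real and phantom branes

In IIA the circle bundle has Chern class $m_1$, and the Gysin sequence gives

$$[H]=4\pi^2\lambda,\qquad[F_2]=2\pi m_2\ \bmod\ \mathbb R m_1. \tag{5.13}$$

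This is the exchange of twisting and flux described in [5]. The fivebrane charge never vanishes. If $m_1$ and $m_2$ are linearly independent, which is possible exactly when $\ell\ge2$, the geometry is twisted and carries sixbrane charge as well.

No source-free level surface of topology $T^{1,1}\cong S^2\times S^3$ can carry both charges. Integrating $dF_4=H\wedge F_2$ over it gives $\int_{S^3}H\cdot\int_{S^2}F_2=0$. The configuration contemplated in section 5 of [2] therefore requires additional sources.

We turn to the phantom M5-branes of [2], which wrap the $T^2$ fibre. Let $\bar S$ be a compact manifold with boundary whose interior is $S$. As level surface of $S\times\mathbb R$ we take the simply connected four-manifold $B=\partial(\bar S\times[-1,1])$. Let $W\to B$ be the torus bundle over it. The flux of $N_4$ through $B$ measures the running D3 charge, but $B$ does not lift to a cycle of $W$.

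The fibre $T^2\subset W$ is Poincaré dual to the pull-back of the generator of $H^4(B,\mathbb Z)$. Since $H^1(B)=0$, the only differential of the Serre spectral sequence that reaches $H^4(B)$ is

$$H^2(B)\oplus H^2(B)\to H^4(B),\qquad(a_1,a_2)\mapsto a_1\cup m_1+a_2\cup m_2. \tag{5.14}$$

By Poincaré duality its image is $d\,\mathbb Z$, where $d$ is the largest integer dividing both $m_1$ and $m_2$ in $H^2(B,\mathbb Z)$. The inclusion $\bar S\times\{1\}\subset B$ makes $\Lambda$ a direct summand of this group, so $d$ can be computed in $\Lambda$.

On a level surface, the phantom M5-brane thus carries a torsion charge of order exactly $d$. The same computation with $B=S^2\times S^2$ gives order $M$ for the lift of KT with $M$ fractional branes. This is the eleven-dimensional form of the known statement that D3 charge is conserved modulo $M$ along the cascade [4, 18].

## 6. The KS solution

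In rank one the reduction is explicit. In the conventions of [4] the deformed conifold has the metric

$$ds_X^2=\tfrac12\varepsilon^{4/3}K\Big[\frac{d\tau^2+(g^5)^2}{3K^3}+\cosh^2\tfrac\tau2\,\big((g^3)^2+(g^4)^2\big)+\sinh^2\tfrac\tau2\,\big((g^1)^2+(g^2)^2\big)\Big], \tag{6.1}$$

with $K=(\sinh2\tau-2\tau)^{1/3}/(2^{1/3}\sinh\tau)$ and $g^5=d\psi+\cos\theta_1d\phi_1+\cos\theta_2d\phi_2$.

The Killing vector found in [2] generates a circle in the $SU(2)$ that acts on $(\theta_2,\phi_2,\psi)$. It is conjugate to $\partial/\partial\phi_2$, so no change of variables is needed. Taking $k=2\,\partial/\partial\phi_2$ and contracting with (6.1), we find

$$V=\varepsilon^{4/3}K\Big[\frac{2\cos^2\theta_2}{3K^3}+\cosh\tau\,\sin^2\theta_2\Big],$$
$$V\eta_0=\varepsilon^{4/3}K\Big[\frac{\cos\theta_2}{3K^3}\,g^5+\tfrac12\sin\theta_2\big(\cosh\tau\sin\theta_2\,d\phi_2-\cos\psi\sin\theta_1\,d\phi_1+\sin\psi\,d\theta_1\big)\Big]. \tag{6.2}$$

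The function $V$ is everywhere positive. At the tip $K^3=2/3$, and $V$ is constant on the three-sphere.

By the uniqueness shown in section 5.1, the KS flux is the one with $(m_1,m_2)=(0,M)$. The remaining fields in (5.8) follow from $f_1=\iota_kH_3$ and $f_2=\iota_kF_3$.

The IIA dual has internal space $S^2\times\mathbb R^3\times S^1$, with $M$ units of $F_2$ through $S^2$ and one unit of $H$ through $S^2\times S^1$. The connection $\eta_1$ has non-zero curvature, in agreement with [2], but its bundle is trivial. The M-theory lift has internal space $(S^3/\mathbb Z_M)\times\mathbb R^3\times S^1$, with one unit of $G_4$ through $(S^3/\mathbb Z_M)\times S^1$.

## Appendix A. Review of the quoted results

The statements below are taken from the literature, in the form in which we use them.

**A.1. Simultaneous resolution** [19]. Let $Y$ be as in (3.1), with $S_t$ smooth. For each Weyl chamber there is a projective resolution $Y'\to Y$ that is an isomorphism over $Y\setminus o$, and for which $s:Y'\to\mathbb C$ is smooth and topologically trivial. Its central fibre is the minimal resolution of $\mathbb C^2/\Gamma$, and its exceptional curves are the simple roots of the chamber. Every class in $H^2(Y',\mathbb Z)=\Lambda$ comes from an algebraic line bundle.

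Conversely, a flat, positively graded affine family whose central fibre is an ADE singularity is pulled back from the semi-universal deformation. A simultaneous minimal resolution of the family identifies $H_2$ of a smooth fibre, with its intersection form, with the lattice of exceptional curves.

**A.2. Cone metrics.** Let $C$ be a normal affine Gorenstein threefold with an isolated singularity and an action of a torus $T$. A vector $\xi\in\operatorname{Lie}T$ makes $C$ a *normalized Fano cone* if it gives positive weight to all non-constant eigenfunctions and weight 3 to the holomorphic volume form. An *equivariant special degeneration* is a normal flat limit of $C$, in some equivariant affine embedding, under a one-parameter group commuting with $T$.

The pair $(C,\xi)$ is *equivariantly K-stable* if all such degenerations have non-negative Futaki invariant, with equality only when the limit is isomorphic to $(C,\xi)$. In that case $C$ has a Calabi–Yau cone metric with Reeb vector $\xi$, invariant under the compact torus of $T$ [20]. For a degeneration generated by an element of $\operatorname{Lie}T$, the Futaki invariant is proportional to a derivative of (3.6) along normalized vectors [16, 20]. If $C$ is toric, such a metric exists for some $\xi$ [11].

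**A.3. Complete metrics** ([21], Theorem 2.4 and section 3). Let $X$ be a non-compact complex threefold with a holomorphic volume form $\Omega$. Let $\Phi$ be a diffeomorphism from a Calabi–Yau cone $(C,\omega_0,\Omega_0)$ to $X$, outside compact sets, with $\Phi^*\Omega-\Omega_0=O(r^{-\epsilon})$ for some $\epsilon>0$. Suppose that a Kähler class is represented on the end by a real $(1,1)$-form that is $O(r^{-\epsilon})$. Then the class contains a unique Ricci-flat Kähler form $\omega$ with $\Phi^*\omega-\omega_0=O(r^{-\delta})$ for some $\delta>0$. All estimates include derivatives.

**A.4. Algebraic structure** [22]. Let $X$ be AC Calabi–Yau with cone $C$. The holomorphic functions of polynomial growth on $X$ form a finitely generated ring. Its spectrum is normal with isolated singularities, and $X$ is a crepant resolution of it. The graded ring of the filtration by growth rate is the coordinate ring of $C$, which is normal with trivial canonical module. The group $\pi_1(X)$ is finite [9].

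**A.5. Analysis.** On an AC six-manifold, the closed and co-closed $L^2$ three-forms are isomorphic to $\operatorname{Im}(H^3_c\to H^3)$ [23]. If the Ricci curvature is non-negative, the Green's function is bounded above and below by positive multiples of $\operatorname{dist}^{-4}$ [24].

**A.6. Supergravity.** If $G$ is closed, primitive and of type $(2,1)$ on a Calabi–Yau threefold, then (5.2) solves the IIB equations and preserves four supercharges [25]. T-duality along a nowhere vanishing spacelike Killing vector that preserves all fields maps solutions to solutions. It maps Killing spinors with vanishing Lie derivative along that vector to Killing spinors [26]. The rules for T-duality and for the lift to eleven dimensions are also listed in the appendix of [2].
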